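\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\ex}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\title{A short proof of the Birkhoff Conjecture\\ for nearly centrally symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
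\maketitle

\begin{abstract}
Kaloshin, Koudjinan and Zhang \cite{KKZ} proved that an integrable billiard table close to a centrally symmetric one is an ellipse. Their proof rests on the local theorem of Kaloshin--Sorrentino \cite{KS}. We give a short proof which quotes no rigidity theorem. Comparing the table with its own image under the central symmetry, we get a reverse Poincar\'e inequality for the odd part of the support function. This leaves a linear problem in an ellipse, which we solve with Jensen's formula and the caustic of period three. A $C^3$ bound and $C^0$--closeness suffice, in place of a $C^{40}$ bound and $C^5$--closeness.
\end{abstract}

\section{Introduction}

A billiard ball travels along straight lines in a planar domain and bounces off the boundary with equal angles of incidence and reflection. By a \emph{billiard table} we mean a bounded convex domain $\Omega\subset\R^2$ whose boundary is $C^2$ and has positive curvature. A bounce is recorded by the angle $\psi\in\T=\R/2\pi\Z$ of the outer normal at the point of impact, and by the angle $\delta\in(0,\pi)$ between the trajectory and the positive tangent. The billiard map $T$ sends each bounce to the next one. It is a homeomorphism of $\T\times(0,\pi)$ and extends by the identity to the two boundary circles; see \cite{Tab}. An orbit is \emph{$(p,q)$--periodic} if it closes after $q$ bounces and $p$ turns around the table. Fractions $p/q$ are in lowest terms.

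\begin{definition}
{\bf (i)} A closed convex curve in $\Omega$ is a caustic if its tangent lines are reflected to its tangent lines. It is $(p,q)$--rationally integrable if all the counterclockwise orbits tangent to it are $(p,q)$--periodic. For $p=1$ we say $q$--rationally integrable.

\noindent{\bf (ii)} The table is $q_0$--rationally integrable if it has such a caustic for every rational $p/q\in(0,1/q_0]$.
\end{definition}

The Birkhoff conjecture asserts that only ellipses are integrable. Bialy \cite{Bia} showed that only the disc has its whole phase space foliated by non--contractible invariant curves. Near ellipses, the conjecture was proved by Avila--De Simoi--Kaloshin \cite{ADK} and Kaloshin--Sorrentino \cite{KS} from the caustics of rotation numbers $1/q$, $q\ge3$. Koval \cite{Kov} and Huang \cite{Hua} obtained local results from other families of caustics. Bialy--Mironov \cite{BM} settled the case of centrally symmetric tables which are integrable between the boundary and a curve of $4$--periodic orbits. Two recent preprints of OpenAI \cite{OAI} give a long proof for tables integrable near the boundary, with no symmetry or closeness assumption. They assume a $C^\infty$ boundary, so their statement does not cover the finitely smooth tables considered here.

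Our subject is the theorem of Kaloshin--Koudjinan--Zhang \cite{KKZ}: {\it near a centrally symmetric domain, ellipses are the only $4$--rationally integrable tables that have a $3$--rationally integrable caustic.} The proof in \cite{KKZ} carries error terms through the argument of \cite{BM}, relates two notions of integrability by weak KAM theory, and then applies the main theorem of \cite{KS}. The proof below needs none of these three steps. Apart from textbook analysis and the basic properties of $T$, it quotes only the classical description of the billiard in an ellipse by Jacobi's functions.

\subsection{Main result (a precise formulation)}

Let $h(\psi)=\sup\{x\cos\psi+y\sin\psi:(x,y)\in\Omega\}$ be the support function of $\Omega$. The boundary point with normal angle $\psi$, the radius of curvature there, and the perimeter are
\[
\gamma=h\,(\cos\psi,\sin\psi)+h'\,(-\sin\psi,\cos\psi),\qquad \rho=h+h''>0,\qquad |\partial\Omega|=\int_\T h\dd\psi .
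\]
A translation of $\Omega$ adds to $h$ a \emph{first harmonic}, that is, a linear combination of $\cos\psi$ and $\sin\psi$. We call a function $v$ on $\T$ \emph{odd} if $v(\psi+\pi)=-v(\psi)$. The table is symmetric about the origin exactly when the odd part of $h$,
\[
u(\psi)=\tfrac12\big(h(\psi)-h(\psi+\pi)\big),
\]
vanishes.

\begin{theorem}\label{main}
For all $M,\ell>0$ there is $\varepsilon_0>0$ with the following property. Let $\Omega$ be a billiard table with
\[
\|h\|_{C^3}\le M,\qquad |\partial\Omega|\ge\ell,\qquad \|h-h_0\|_{C^0}<\varepsilon_0,
\]
where $h_0$ is the support function of a centrally symmetric convex domain $\Omega_0$. Suppose that $\Omega$ has a $3$--rationally integrable caustic and that one of the following holds:
\begin{enumerate}[(1)]
\item $\Omega$ has a $4$--rationally integrable caustic, and continuous invariant graphs over $\T$ foliate the part of the phase space between it and the boundary;
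\item $\Omega$ is $4$--rationally integrable.
\end{enumerate}
Then $\Omega$ is an ellipse.
\end{theorem}

\begin{remark}
(i) The main theorem of \cite{KKZ} has the same dynamical hypotheses. It assumes $\|h\|_{C^m}<2M$ with $m\ge40$ and $\|h-h_0\|_{C^5}<\varepsilon_0$, where $\varepsilon_0$ depends only on $M$, $|\partial\Omega_0|$ and a lower bound for the curvature of $\Omega_0$. Since $|\partial\Omega|\ge|\partial\Omega_0|-2\pi\varepsilon_0$, it follows from Theorem~\ref{main} with the constants $2M$ and $\ell=|\partial\Omega_0|/2$.

(ii) Caustics enter only through their invariant curves in the phase space. The proof uses compactness and gives no explicit value of $\varepsilon_0$.
\end{remark}

The paper is arranged as follows. In \S\,\ref{sec2} we derive two integral inequalities from the fact that orbits on invariant graphs maximize the action. The first is due to Bialy--Mironov. In \S\,\ref{sec31}--\ref{sec32} we use it to show that a symmetric limit of integrable tables is an ellipse; this is the argument of \cite{BM}, with a shorter computation. The second inequality compares $\Omega$ with $-\Omega$ and is the main new ingredient. In \S\,\ref{sec33} it gives $\|u'\|_{L^2}\le C\|u\|_{C^0}$. Hence the normalized odd parts of a sequence of counterexamples have a nonzero limit. That limit solves a linear problem, which we treat in \S\,\ref{sec34}. The proof is completed in \S\,\ref{sec35}. Appendix~\ref{app} deals with the relation between (1) and (2).

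\section{The generating function and auxiliary facts}\label{sec2}

\subsection{The generating function of Bialy and Mironov}

At the bounce $(\psi,\delta)$, the incoming and outgoing lines have normal angles $\varphi_\mp$ and signed distances $P_\mp$ from the origin, where
\[
\varphi_\pm=\psi\pm\delta,\qquad P_\pm=h(\psi)\cos\delta\pm h'(\psi)\sin\delta .
\]
Thus $\varphi_-\circ T=\varphi_+$ and $P_-\circ T=P_+$. Following \cite{BM17,BM}, put $S(\varphi_-,\varphi_+)=2h(\psi)\sin\delta$. With subscripts for partial derivatives,
\begin{equation}\label{gen}
S_1=-P_-,\qquad S_2=P_+,\qquad S_{12}=\tfrac12\rho(\psi)\sin\delta .
\end{equation}
So $T$ preserves $\mathrm dP_-\wedge\mathrm d\varphi_-$, that is, the finite measure $\mathrm d\mu=\rho\sin\delta\dd\psi\dd\delta$.

A \emph{$(p,q)$--chain} is a real sequence $x=(x_j)_{j\in\Z}$ with $0\le x_{j+1}-x_j\le2\pi$ and $x_{j+q}=x_j+2\pi p$. We identify its \emph{step} $(x_j,x_{j+1})$ with the point $(\psi_j,\delta_j)$ at which $\varphi_-=x_j$ and $\varphi_+=x_{j+1}$. Orbits are recorded in the same way. The \emph{action}
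\[
\cS_h(x)=\sum_{j=0}^{q-1}2h(\psi_j)\sin\delta_j
\]
makes sense for every continuous function $h$ and is linear in $h$. A chain is \emph{maximal} if it maximizes $\cS_h$ among $(p,q)$--chains. If $h_n\to h$ uniformly, limits of maximal chains for $h_n$ are maximal for $h$.

\subsection{Invariant graphs}

Let $\Gamma=\{\delta=d(\psi)\}$ be a continuous invariant graph. The homeomorphism that $T|_\Gamma$ induces on $\partial\Omega$ has no fixed point, so it preserves orientation. Both ends of a chord of $\Gamma$ therefore advance together, and the chord turns strictly counterclockwise. This means that both functions $\psi\pm d(\psi)$ are strictly increasing. Hence \emph{$d$ is $1$--Lipschitz}, and $\Gamma=\{\varphi_+=g(\varphi_-)\}$ for an increasing homeomorphism $g$ of $\R$ with $g(x+2\pi)=g(x)+2\pi$. By \eqref{gen},
\begin{equation}\label{EL}
S_2(g^{-1}(x),x)+S_1(x,g(x))=0 .
\end{equation}
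The next lemma is standard in Aubry--Mather theory \cite{MF}.

\begin{lemma}\label{calib}
There are $c\in\R$ and $W\in C^1(\R)$, with $W'$ $2\pi$--periodic and $|W'|\le\max|\gamma|$, such that
\begin{equation}\label{cal}
S(x,y)\le W(y)-W(x)+c\qquad\text{for }0\le y-x\le2\pi,
\end{equation}
with equality exactly when $y=g(x)$. If $\Gamma$ carries a $(p,q)$--periodic orbit, then the maximal $(p,q)$--chains are exactly the $(p,q)$--periodic orbits on $\Gamma$.
\end{lemma}

\begin{proof}
Let $W'(y)=S_2(g^{-1}(y),y)$ and $\Phi(x,y)=S(x,y)-W(y)+W(x)$. Then $\Phi_2=\int_{g^{-1}(y)}^xS_{12}(s,y)\dd s$ has the sign of $g(x)-y$, so $\Phi(x,\cdot)$ has a strict maximum at $g(x)$. By \eqref{EL}, both partial derivatives of $\Phi$ vanish on the Lipschitz curve $\Gamma$, so $\Phi$ equals a constant $c$ there. For the last claim, sum \eqref{cal} along a $(p,q)$--chain: the right side does not depend on the chain.
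\end{proof}

In particular, at most one invariant graph satisfies $g^q=\mathrm{id}+2\pi p$. We denote it by $\Gamma_{p/q}$. A $(p,q)$--rationally integrable caustic provides such a graph.

From now on \emph{integrable} means that (1) or (2) holds, the letters $d$ and $g$ refer to $\Gamma_{1/4}$, and $\cA$ is the invariant region $\{0<\delta<d(\psi)\}$. The following is proved in Appendix~\ref{app}.

\begin{lemma}\label{dense}
In an integrable table, $\Gamma_r$ exists for every rational $r\in(0,1/4]$, and every nonempty open subset of $\cA$ meets one of these graphs.
\end{lemma}

\subsection{Two integral inequalities}

Put
\[
A(d)=\int_0^d\sin^2\delta\dd\delta,\qquad B(d)=\int_0^d\sin^2\delta\cos^2\delta\dd\delta .
\]

\begin{proposition}\label{ineq}
Every integrable table satisfies
\begin{gather}
\int_\T\rho h\,\big[(hh''+3h'^2)B(d)-h'^2A(d)\big]\dd\psi\le0,\label{I1}\\
\int_\T\rho\,u\,A(d)\dd\psi\ge0.\label{I2}
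\end{gather}
\end{proposition}

Inequality \eqref{I1} is from \cite[\S5.1]{BM}. Averaging an action comparison over the invariant measure is a familiar device for geodesic flows \cite{Kat}, and test chains for $S$ serve in \cite{BBS} to compare a table with a disc.

\begin{proof}
Let $\xi$ be a bounded continuous function on $\cA$ with $0\le2\delta+\xi\circ T-\xi\le2\pi$, and let
\[
D=S(\varphi_-+\xi,\ \varphi_++\xi\circ T)-S(\varphi_-,\varphi_+).
\]
On an invariant graph, Lemma~\ref{calib} gives $D\le G\circ T-G$ with $G=W(\varphi_-+\xi)-W(\varphi_-)$. Hence $\sum_{j=0}^{N-1}D\circ T^j\le2\max|\gamma|\sup|\xi|$ there. By Lemma~\ref{dense} and continuity, this bound holds on all of $\cA$. Integrating, dividing by $N$ and letting $N\to\infty$, we get $\int_\cA D\dd\mu\le0$.

For $\xi=\pi$ we have $D=-4u(\psi)\sin\delta$, which gives \eqref{I2}. For $\xi=tP_-$ with $|t|\max|h'|\le1$, we find that
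\[
t\longmapsto\int_\cA h(\psi+th\cos\delta)\,\sin(\delta+th'\sin\delta)\dd\mu
\]
has a maximum at $t=0$. The second $t$--derivative of the integrand at $t=0$ equals $h\sin\delta\,[(hh''+3h'^2)\cos^2\delta-h'^2]$, which gives \eqref{I1}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Maximal $4$--periodic chains in a centrally symmetric domain}\label{sec31}

We need a version of \cite[Theorem~4.1]{BM} that allows $\rho$ to vanish, since the hypotheses of Theorem~\ref{main} include no lower bound on $\rho$. We obtain it from Aubry's crossing argument \cite{MF}. Write $\hat h(\psi)=h(\psi+\pi/2)$.

\begin{lemma}\label{four}
Let $h\in C^2(\T)$ be positive and $\pi$--periodic, with $\rho=h+h''\ge0$. Let $d:\T\to[0,\pi]$ be such that each $(\psi,d(\psi))$ is a step of a maximal $(1,4)$--chain, and let $4R$ be the maximal action. Then $h^2+\hat h^2\equiv R^2$, and $d=\arcsin(h/R)$ wherever $\rho>0$.
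\end{lemma}

\begin{proof}
Call a $(1,4)$--chain symmetric if $x_{j+2}=x_j+\pi$. Such a chain is determined by one step $(\psi,\delta)$, where $\delta\in[0,\pi/2]$ is arbitrary, and its action is $4(h\sin\delta+\hat h\cos\delta)$. Hence $H:=h^2+\hat h^2\le R^2$.

Let $\rho(\psi)>0$, and let $x$ be a maximal chain whose step $(x_0,x_1)$ is $(\psi,d(\psi))$. The chain $y_j=x_{j+2}-\pi$ is also maximal, and the chains $\max(x,y)$ and $\min(x,y)$ are symmetric. Consider
\[
\cS_h(\max(x,y))+\cS_h(\min(x,y))-\cS_h(x)-\cS_h(y)\le0 .
\]
The $j$th steps contribute zero unless $(x_j-y_j)(x_{j+1}-y_{j+1})<0$. In that case they contribute the integral of $S_{12}\ge0$ over the rectangle with opposite corners $(x_j,x_{j+1})$ and $(y_j,y_{j+1})$. So all contributions vanish, and both symmetric chains are maximal. For $j=0$ the integral would be positive, because $\rho(\psi)>0$. Hence $(x_0,x_1)$ is a step of one of the two symmetric chains. Thus $d\le\pi/2$ and $h\sin d+\hat h\cos d=R$ at $\psi$. As $H\le R^2$, this forces $(h,\hat h)=R(\sin d,\cos d)$ at $\psi$.

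It remains to show that $H\equiv R^2$. The function $H$ is $\pi/2$--periodic, and it attains the value $R^2$ since $\int\rho=\int h>0$. A component $(\psi_1,\psi_2)$ of $\{H<R^2\}$ would thus have length at most $\pi/2$. On it $h''=-h$ and $\hat h''=-\hat h$, so $H'''=-4H'$. Since $H'(\psi_1)=0$, the function $H'$ is a multiple of $\sin2(\psi-\psi_1)$ there. So $H$ is monotone on the component, which is incompatible with $H(\psi_1)=H(\psi_2)=R^2$.
\end{proof}

\subsection{Symmetric limits of integrable tables are ellipses}\label{sec32}

\begin{proposition}\label{limit}
Suppose that the support functions $h_n$ of integrable tables converge in $C^2$ to a $\pi$--periodic function $h\not\equiv0$. Then $h$ is the support function of an ellipse. Along a subsequence, the functions $d_n$ converge uniformly to a function with values in $(0,\pi/2)$.
\end{proposition}

For a constant sequence this is the theorem of Bialy--Mironov \cite{BM}.

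\begin{proof}
The limit $h$ is the support function of a convex set symmetric about the origin. This set is not a point, and it is not a segment because $h\in C^1$. So $h>0$. The $d_n$ are $1$--Lipschitz, so a subsequence converges uniformly to some $d$. The pair $(h,d)$ satisfies \eqref{I1} and, by Lemma~\ref{calib}, the hypotheses of Lemma~\ref{four}. Rescale so that $R=1$. The integrand $U$ of \eqref{I1} has the factor $\rho$, so it does not change if we replace $d$ by $\arcsin h\in(0,\pi/2)$ everywhere.

Put $w=h^2=\sin^2d$ and regard $A(d)$, $B(d)$ as functions of $w$. Then
\begin{align*}
U&=\Big(w+\frac{w''}2-\frac{w'^2}{4w}\Big)\Big(\frac B2\,w''+\frac{2B-A}{4w}\,w'^2\Big)\\
&=\frac B4\,w''^2+\frac{wB}2\,w''+\frac{2B-A}4\,w'^2+\frac{B-A}{8w}\,w'^2w''+\frac{A-2B}{16w^2}\,w'^4 .
\end{align*}
Integrate the second and fourth terms by parts, using
\[
A_w=\tfrac12\tan d,\qquad B_w=(1-w)A_w,\qquad 4B-A=\sin^3d\cos d=2wB_w .
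\]
The coefficients of $w'^2$ and $w'^4$ become
\[
\frac{2B-A}4-\frac{B+wB_w}2=-B,\qquad
\frac{A-2B}{16w^2}+\frac{B-A}{24w^2}+\frac{A_w}{24}=\frac{\tan d-\cot d}{48}.
\]
The shift $\psi\mapsto\psi+\pi/2$ takes $w$ to $1-w$ and $d$ to $\pi/2-d$. It reverses the sign of the term in $w'^4$, and $B(d)+B(\pi/2-d)=\pi/16$. Averaging the integrand with its shift, we get
\[
0\ge\int_\T U\dd\psi=\frac{\pi}{128}\int_\T(w''^2-4w'^2)\dd\psi .
\]
Since $w$ is $\pi$--periodic, Parseval's identity leaves it only the Fourier modes $0,\pm2$. So $h^2$ is a positive quadratic form in $(\cos\psi,\sin\psi)$, and $h$ is the support function of an ellipse. In particular $\rho>0$, so $\lim d_n=\arcsin h$ everywhere.
\end{proof}

\subsection{A reverse Poincar\'e inequality for the odd part}\label{sec33}

\begin{proposition}\label{reverse}
Suppose that an integrable table satisfies $\|h\|_{C^2}\le M$, $\rho\ge c_0$ and $c_0\le d\le\pi/2$, where $c_0>0$. Then $\|u'\|_{L^2}\le C\|u\|_{C^0}$, with $C$ depending only on $M$ and $c_0$.
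\end{proposition}

\begin{proof}
Below, $C$ denotes various constants of this kind. The table $-\Omega$ has support function $h-2u$, and its $4$--periodic graph is given by $\tilde d(\psi)=d(\psi+\pi)$. We first show that
\begin{equation}\label{dd}
\|d-\tilde d\|_{L^1}\le C\big(\|u\|_{L^1}+\|u'\|_{L^1}\big).
\end{equation}

Near the region $c_0\le\delta\le\pi/2$ we have $S_{12}\ge1/C$ and $|S_{ij}|\le C$. Subtract the identities \eqref{EL} at two nearby points. The increments of $g$ and $g^{-1}$ have the same sign, so both maps are $C$--Lipschitz (this is Birkhoff's estimate). The same holds for $-\Omega$.

Let $y$ be an orbit of $-\Omega$ with steps $(\psi_j,\tilde d(\psi_j))$, and put
\[
\eta_j=y_{j+1}-g(y_j),\qquad E=\sum_{j=0}^3\big(|u(\psi_j)|+|u'(\psi_j)|\big).
\]
The expression $S_2(y_{j-1},y_j)+S_1(y_j,y_{j+1})$ is linear in $h$ and vanishes when $h$ is replaced by $h-2u$. So its modulus is at most $2E$. Subtract from it \eqref{EL} at $x=y_j$. The mean value theorem and the Lipschitz bounds give
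\[
|b_j\eta_j-a_j\eta_{j-1}|\le2E\qquad\text{with }a_j,b_j\in[1/C,C].
\]
The $4$--periodic sequence $\eta_j$ is neither always positive nor always negative, because $y_4=y_0+2\pi=g^4(y_0)$. So $\eta_{j-1}\eta_j\le0$ for some $j$. Then $|\eta_j|\le CE$ for this $j$, and by recursion for all $j$. The step $(y_0,g(y_0))$ lies on $\Gamma_{1/4}$, which says that $d(\psi_0-\eta_0/2)=\tilde d(\psi_0)-\eta_0/2$. Hence $|d-\tilde d|(\psi_0)\le|\eta_0|\le CE$. The circle maps $\psi_0\mapsto\psi_j$ are $C$--bi--Lipschitz, so integration in $\psi_0$ gives \eqref{dd}.

Now write $\rho=\rho_{\rm ev}+u+u''$, where $\rho_{\rm ev}$ is $\pi$--periodic. By \eqref{I2} and an integration by parts,
\[
0\le\frac12\int_\T\rho_{\rm ev}\,u\,\big(A(d)-A(\tilde d)\big)\dd\psi+\int_\T(u^2-u'^2)A(d)\dd\psi-\int_\T uu'd'\sin^2d\dd\psi .
\]
Using \eqref{dd} and $|d'|\le1$, we obtain $A(c_0)\|u'\|_{L^2}^2\le C\|u\|_{C^0}(\|u\|_{C^0}+\|u'\|_{L^2})$. The claim follows.
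\end{proof}

\subsection{The linearized problem in an ellipse}\label{sec34}

Let $\cR=\{1/3\}\cup(\Q\cap(0,1/4])$.

\begin{proposition}\label{linear}
Consider an ellipse centered at the origin. Let $v$ be a continuous odd function such that $\cS_v(x)=0$ for every orbit $x$ on its graphs $\Gamma_r$, $r\in\cR$. Then $v$ is a first harmonic.
\end{proposition}

For noncircular ellipses this is a case of a theorem of Huang \cite[Theorem~1.4]{Hua}. His hypotheses are weaker, and his proof has to control a multivalued continuation. Steps 1 and 2 below avoid that. The argument of Step 3 appears in \cite{Hua}, and complex singularities of orbit sums were used earlier in \cite{PRR,KS}.

For a circle, the orbits on $\Gamma_{1/q}$ are regular $q$--gons. The hypothesis then kills the Fourier modes $\pm q$ of $v$ for all $q\ge3$, and oddness kills the modes $0,\pm2$. So we assume that the ellipse has semi--axes $a>b$ and eccentricity $e\in(0,1)$.

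\subsubsection{Jacobi's parametrization}

We give the boundary point $(a\sin\phi,-b\cos\phi)$ the coordinate $z=\ex^{i\phi}$. Let $\sn,\cn,\dn$ be Jacobi's functions of modulus $k$, with quarter periods $K,iK'$, and let $Z_k=\cn+i\sn$. We use the following classical facts.

\smallskip\noindent{\bf Dynamics} (\cite{CF}, \cite[\S3.2]{KS}, \cite[Ch.~4]{Tab}). For $e<k<1$ define $\beta\in(0,K)$ by
\[
k^2\sn^2\beta=\frac{k^2-e^2}{1-e^2},\qquad\text{or equivalently}\qquad \sn(K-\beta)=\frac ek .
\]
The counterclockwise orbits tangent to the confocal ellipse of eccentricity $k$ have vertices $z_j=Z_k(t+2j\beta)$, $t\in\R$. Along each of them $\sin\delta/h(\psi)$ is constant (Joachimsthal's integral). Their rotation number $\omega(k)=\beta/(2K)$ is continuous, and tends to $0$ as $k\to e$ and to $1/2$ as $k\to1$.

\smallskip\noindent{\bf Function theory} (\cite[Ch.~22]{WW}). The function $Z_k$ is elliptic of order two with periods $4K$, $4iK'$. It satisfies $Z_k(-t)=1/Z_k(t)$ and
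\begin{equation}\label{Z}
Z_k(2K+2iK'-t)=Z_k(t),\qquad Z_k(s+iK')=\frac{ik\sn s}{1+\dn s}.
\end{equation}

\smallskip
Let $\Sigma_k$ be the union of the segment with ends $\pm ik/(1+\sqrt{1-k^2})$ and its image under $z\mapsto1/z$. By \eqref{Z}, the function $Z_k$ maps the cylinder $\{|\operatorname{Im}t|<K'\}/4K\Z$ conformally onto the Riemann sphere minus the two slits $\Sigma_k$. Moreover, for $k>e$,
\begin{equation}\label{slit}
Z_k^{-1}(\Sigma_e)=iK'+[-(K-\beta),K-\beta]+2K\Z+2iK'\Z .
\end{equation}
The ends of $\Sigma_e$ are $\pm z_*$ and $\pm1/z_*$, where $z_*=ie/(1+\sqrt{1-e^2})=Z_k(K-\beta+iK')$.

\subsubsection{Proof of Proposition~\ref{linear}}

Regard $f=hv$ as a function of $z$. Then $f(-z)=-f(z)$, and by Joachimsthal's integral the hypothesis becomes
\begin{equation}\label{sum}
\sum_{j=0}^{q-1}f\big(Z_k(t+4Kj/q)\big)=0\qquad\text{whenever }\omega(k)=p/q\in\cR .
\end{equation}
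The function $f(1/z)$ has the same properties. So in Steps 2 and 3 it is enough to consider the slit $[-z_*,z_*]$ and its end $z_*$.

\medskip\noindent{\bf Step 1.} \emph{$f$ extends holomorphically to the complement of $\Sigma_e$.}

Write $z=Z_e(2K(e)\theta/\pi)$. We must extend $f$, as a function of $\theta$, to the strip $|\operatorname{Im}\theta|<\tau:=\pi K'(e)/(2K(e))$. Let $\Theta$ be the analogous angle for the modulus $k$, and put $\lambda=k^2-e^2$. Since $\mathrm d\Theta$ is proportional to $\mathrm d\phi/\sqrt{1-k^2\sin^2\phi}$,
\[
\Theta(\theta,\lambda)=2\pi\,\frac{\int_0^\theta m}{\int_0^{2\pi}m},\qquad m(\theta)=\Big(1-\lambda\sd^2\big(2K(e)\theta/\pi;\,e\big)\Big)^{-1/2},
\]
where $\sd=\sn/\dn$ is holomorphic on the strip. Fix $\tau_1<\tau$. For $|\operatorname{Im}\theta|\le\tau_1$ and small complex $\lambda$, the function $\Theta-\theta$ is holomorphic, $2\pi$--periodic in $\theta$, and bounded by $C|\lambda|$. Consider the holomorphic functions
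\[
c_n(\lambda)=\int_0^{2\pi}f\,\ex^{-in\Theta}\,\partial_\theta\Theta\dd\theta,\qquad n\ne0 .
\]
By \eqref{sum}, $c_n$ vanishes when $\omega\in(0,1/4]$ and $n\omega\in\Z$. Since $\beta\ge\sn\beta\ge\sqrt\lambda$, we have $\omega\ge c\sqrt\lambda$ for small $\lambda>0$, with $c>0$. So for small $\eta>0$, every $c_n$ has at least $c\sqrt\eta\,|n|-1$ zeros in $(0,\eta]$.

Suppose that $f$ is continuous on $|\operatorname{Im}\theta|\le\sigma$ and holomorphic inside, where $0\le\sigma\le\tau_1$. This is true for $\sigma=0$. Shifting the contour gives $|c_n(\lambda)|\le C_\sigma\ex^{(2C\eta-\sigma)|n|}$ for $|\lambda|\le2\eta$. By Jensen's formula in this disc, each zero in $(0,\eta]$ improves the bound at the center by a factor $2$:
\[
|c_n(0)|\le2C_\sigma\,\ex^{-(\sigma+\kappa)|n|},\qquad \kappa=c\sqrt\eta\,\log2-2C\eta .
\]
Fix $\eta$ so small that $\kappa>0$; this choice does not depend on $\sigma$. The numbers $c_n(0)/2\pi$ are the Fourier coefficients of $f$, so $f$ extends to $|\operatorname{Im}\theta|<\sigma+\kappa$. After finitely many repetitions we pass $\tau_1$, and $\tau_1<\tau$ was arbitrary.

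\medskip\noindent{\bf Step 2.} \emph{$f$ extends across the slits, except possibly at their ends.}

The function $F=f\circ Z_k$ is holomorphic on the complement of the set \eqref{slit}. This complement is connected, so \eqref{sum} holds on all of it. Choose $k$ with $\omega(k)=1/3$. Then $K-\beta=K/3$ and
\[
F(t)=-F(t+4K/3)-F(t-4K/3).
\]
If $t\in iK'+(-K/3,K/3)$, neither of the points $t\pm4K/3$ lies in the set \eqref{slit}. So the right side extends $F$ holomorphically to a neighborhood of $t$. By \eqref{Z}, $Z_k$ maps this interval onto $(-z_*,z_*)$ with nonzero derivative, which proves the claim.

\medskip\noindent{\bf Step 3.} \emph{The ends are at most simple poles.}

Put $t_*=K-\beta+iK'$. Modulo $4K$, the only possible singularities of $F$ on the line $\operatorname{Im}t=K'$ are now $t_*$, $t_*+2\beta$ and their translates by $2K$. Let $\omega(k)=p/q\in\cR$ with $q$ odd. Then just the first two are among the points $t_*+4Kj/q$. So by \eqref{sum} and \eqref{Z},
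\[
F(t_*+s)+F(t_*+2\beta+s)=F(t_*+s)+F(t_*-s)
\]
is holomorphic at $s=0$. In other words, $f+f\circ\iota_k$ is holomorphic at $z_*$, where $\iota_k$ is the local involution $Z_k(t_*+s)\mapsto Z_k(t_*-s)$.

This involution is defined for all $k\in(e,1)$ and depends smoothly on $k$. Near $z_*$ use the coordinate $\zeta=\frac{z-1/z}{2i}-\frac1e$, which equals $\sn(t_*+s)-\frac1e$. From $(\sn')^2=(1-\sn^2)(1-k^2\sn^2)$ we get
\[
\iota_k(\zeta)=-\zeta+\frac{\sn''t_*}{(\sn't_*)^2}\,\zeta^2+O(\zeta^3)
=-\zeta+\Big(\frac e{1-e^2}+\frac{ek^2}{k^2-e^2}\Big)\zeta^2+O(\zeta^3).
\]
Thus $\partial_k\iota_k$ has a zero of order exactly two at $\zeta=0$.

The values of $k$ for which $\omega(k)\in\cR$ has odd denominator accumulate at some $k_0\in(e,1)$. The negative Laurent coefficients of $f+f\circ\iota_k$, computed on a fixed small circle, are smooth in $k$ near $k_0$ and vanish at these values. So their derivatives vanish at $k_0$. This says that $(f'\circ\iota_k)\,\partial_k\iota_k$ is holomorphic at $\zeta=0$ for $k=k_0$. Hence $f'$ has at most a double pole, and $f$ at most a simple one.

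\medskip
Therefore $f$ is a rational function with at most simple poles, all among $\pm z_*$ and $\pm1/z_*$. As $f(-z)=-f(z)$, it is determined by two residues. The argument applies to complex--valued $v$ as well, so the space of complex solutions has dimension at most two. It contains $\ex^{\pm i\psi}$, because the terms $2i\,\ex^{i\psi_j}\sin\delta_j=\ex^{ix_{j+1}}-\ex^{ix_j}$ telescope. So these two functions span it. \qed

\subsection{End of the proof of Theorem~\ref{main}}\label{sec35}

Suppose that the theorem fails for some $M,\ell$. Then there are tables $\Omega_n$, none of them an ellipse, which satisfy its hypotheses with $\varepsilon_0=1/n$. Translate them so that the support functions $h_n$ have no first harmonics. The $h_n$ remain bounded in $C^3$. Their odd parts $u_n$ tend to zero uniformly, since for a centrally symmetric domain the odd part is a first harmonic. Along a subsequence, $h_n$ converges in $C^2$ to a $\pi$--periodic function $h$ with $\int h\ge\ell$.

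By Proposition~\ref{limit}, $h$ is the support function of an ellipse $\mathcal E$. Along a further subsequence, the hypotheses of Proposition~\ref{reverse} therefore hold with uniform constants. Also $u_n\not\equiv0$, since otherwise Proposition~\ref{limit}, applied to a constant sequence, would make $\Omega_n$ an ellipse. By Proposition~\ref{reverse}, the functions $v_n=u_n/\|u_n\|_{C^0}$ are bounded in $H^1(\T)$, so a subsequence converges uniformly. The limit $v$ is odd, has no first harmonics, and $\|v\|_{C^0}=1$.

Fix $r\in\cR$ and $x_0\in\R$. The graph $\Gamma_r$ of $\Omega_n$ exists by Lemma~\ref{dense}, or by hypothesis if $r=1/3$. Let $x^n$ be the orbit on it that starts at $x_0$. It is maximal by Lemma~\ref{calib}, so
\[
0\le\cS_{h_n}(x^n)-\cS_{h_n}(x^n+\pi)=2\|u_n\|_{C^0}\,\cS_{v_n}(x^n).
\]
Any limit point $x$ of the $x^n$ is maximal for $h$. By Lemma~\ref{calib} again, it is the orbit starting at $x_0$ on the graph $\Gamma_r$ of $\mathcal E$. Hence $\cS_v(x)\ge0$ for every orbit $x$ on this graph. But $x+\pi$ is another such orbit, and $\cS_v(x+\pi)=-\cS_v(x)$. So $\cS_v(x)=0$. By Proposition~\ref{linear}, $v$ is a first harmonic, hence zero. This contradicts $\|v\|_{C^0}=1$. \qed

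\appendix

\section{Rational and $C^0$ integrability}\label{app}

Conditions (1) and (2) are shown to be equivalent in \cite{KKZ}, following \cite{AABZ}. We need only Lemma~\ref{dense}, which has a direct proof. Recurrence is used for a related purpose in \cite{OAI}. Note that each side of an invariant graph is invariant, because $T$ fixes the boundary circles.

\begin{proof}[Proof of Lemma~\ref{dense}]
\emph{Existence.} Under (2) there is nothing to prove. Assume (1), and fix $p/q\in(0,1/4)$ and $x_0\in\R$. Consider the orbit with first step $(x_0,x_1)$, where $x_0<x_1\le g(x_0)$. As $x_1\to x_0$ we have $x_q\to x_0$. For $x_1=g(x_0)$ we have $x_q>x_0+2\pi p$, since $g$ has rotation number $1/4>p/q$. So $x_q=x_0+2\pi p$ for some $x_1$. This orbit lies on an invariant graph, so it is $(p,q)$--periodic, and it is maximal by Lemma~\ref{calib}. By the same lemma, the graph carrying one of these orbits carries all of them. As $x_0$ was arbitrary, this graph is $\Gamma_{p/q}$.

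\emph{Density.} Let $Q=I\times J\subset\cA$ be a small open box in the coordinates $(\varphi_-,\varphi_+)$. By Poincar\'e recurrence, some orbit has $(x_0,x_1)\in Q$ and $x_N\in I+2\pi m$, with $N\ge2$ and $m\ge1$. Replace $x_0$ by $x_N-2\pi m$. The first step stays in $Q$, the other steps do not change, and now $x_N=x_0+2\pi m$. All $N$ steps lie below $\Gamma_{1/4}$, so $x_0+2\pi m<g^N(x_0)$ and $r:=m/N\le1/4$.

Let $g_r$ be the homeomorphism associated with $\Gamma_r$. If $Q$ did not meet $\Gamma_r$, all $N$ steps would lie strictly on the same side of $\Gamma_r$. Since $g_r$ is increasing, this would give $x_N\ne g_r^N(x_0)=x_0+2\pi m$, a contradiction.
\end{proof}

\end{document}
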